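\RequirePackage{fix-cm}
\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\per}{\mathrm{per}\,}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Many-particle indistinguishability and boson-fermion identification from few output modes: Fisher information and optimal sampling cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Many-particle indistinguishability from few output modes}
\institute{}
\maketitle

\begin{abstract}
Counting one output of an interferometer suffices to measure the indistinguishability of two particles and to tell bosons from fermions. We determine what can be learned about $N$ particles by counting $m$ outputs, optimizing over all interferometers. We first find the fraction of the global Fisher information that is locally available at the Hong-Ou-Mandel dip. With one counter it is exactly $1/(N-1)$ for bosons and $2/N$ for fermions. We then show that certifying indistinguishability to within $\epsilon$ takes $\Theta(N/m\epsilon)$ runs. Finally, we show that estimating the degree of indistinguishability of an arbitrary bosonic state to fixed accuracy takes $\exp[\Theta(\min\{\sqrt N,N/m\})]$ runs. In particular, one counter behind one fixed multiport needs only $e^{O(\sqrt N)}$ runs, where full bunching needs $e^{\Theta(N)}$. Fermions have the same cost when $m$ exceeds a constant times $\sqrt N$. Below a smaller constant times $\sqrt N$, no number of runs suffices for them.
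\keywords{Fisher information \and Many-particle indistinguishability \and Particle-species identification \and Sample complexity}
\end{abstract}

\section{Introduction}

Fisher information (FI) quantifies how strongly the outcomes $y$ of a fixed measurement respond to a parameter $\Delta$~\cite{Fisher}:
\begin{equation}
F(\Delta)=\sum_y\frac{[\partial_\Delta P(y|\Delta)]^2}{P(y|\Delta)}.
\label{eq:FI}
\end{equation}
Lee, Bang and Kim~\cite{LBK} applied it to two identical particles in a two-mode interferometer. They showed that the ``local'' FI of one output equals the ``global'' FI of both, and that the Hong-Ou-Mandel (HOM) dip~\cite{HOM} has the same FI for bosons and fermions. They also built a quantity $\Gamma$ whose modulus is the degree of indistinguishability and whose sign is the species. They left open the many-particle case and its local-global relation.

The phase FI of partially distinguishable particles has been studied for larger particle numbers~\cite{Birchall,Knoll,RJC}. The standard many-particle measure, however, is the weight $\I$ of the internal state on the symmetric subspace~\cite{Shch15,Englbrecht}. Fourier multiports give efficient tests of it under assumptions on the noise~\cite{Sanz,Schadow}. Robbio {\em et al.}~\cite{Robbio} removed those assumptions: counting all $N$ outputs, they estimate $\I$ in $O(\epsilon^{-2})$ runs and certify it in an optimal $O(\epsilon^{-1})$ runs. Few-particle data yield upper~\cite{ShchTheory} and lower~\cite{Englbrecht,ShchMarginal} bounds on $\I$, which in general do not meet. The one single-output readout of $\I$ itself that we know of is full bunching~\cite{Spagnolo,Shch15}, an event of probability $\I\,N!/N^N\approx\I e^{-N}$.

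Here we treat every number of counted outputs. Identical particles enter inputs $1,\dots,N$ of a unitary interferometer $U$, one per input, and any further inputs are empty. Their internal state $\rho$ is arbitrary, possibly mixed or entangled, with at least two levels per particle. The interferometer does not act on it. Particles are counted in $m\le N$ outputs. Each run uses a fresh copy of $\rho$, and $U$ may be chosen at random and in light of earlier runs. With $\hat P_S$ the symmetrizer of the internal states of a set $S$ of particles, we put
\begin{equation}
D_k=\binom Nk^{-1}\sum_{|S|=k}\Tr\rho\hat P_S,\qquad \I=D_N .
\end{equation}
The $D_k$ are averages of the marginal measures of Ref.~\cite{ShchTheory}. We write $(x)_k=x(x-1)\cdots(x-k+1)$. All constants hidden in $O$, $\Omega$ and $\Theta$ are universal.

Our study has three parts. ($i$) We find the ratio of local to global FI at the HOM dip, Eq.~(\ref{eq:eta}). ($ii$) We find the optimal cost of certifying $\I\approx1$, Eq.~(\ref{eq:cert}). ($iii$) As the main result, we find the optimal exponent of the cost of estimating $\I$ and the $N$-particle version of $\Gamma$, Eqs.~(\ref{eq:mainB}) and (\ref{eq:mainF}). For ($iii$) we adapt classical ideas from approximate inclusion-exclusion~\cite{LN,KLS}, population recovery~\cite{MS,PSW,DOS} and dual polynomials~\cite{Spalek}. The new steps are a reduction of arbitrary entangled states to a classical extrapolation problem (Appendix~A) and a bound valid for every interferometer (Appendix~B).

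\section{Relation between global and local Fisher information}

Let particle $j$ be in a smoothly varying state $\ket0+\Delta\ket{v_j}+O(\Delta^2)$ with $\langle0|v_j\rangle=0$. Let $\bar v$ be the mean of the $v_j$, and suppose $V=\sum_j\|v_j-\bar v\|^2>0$. We study $F=\lim_{\Delta\to0}F(\Delta)$, the depth of the dip. We shall see that its global value is $4V$. The pair of Ref.~\cite{LBK}, with squared overlap $e^{-g\Delta^2}$, has $4V=2g$.

Define $\eta$ as the largest ratio $F/4V$ that $m$ counters can guarantee for all $\{v_j\}$, using a random choice among finitely many interferometers. We prove that, for $1\le m\le N-1$,
\begin{equation}
\begin{gathered}
\frac{m}{N-1}\le\eta_{\rm boson}\le\eta_{\rm fermion}=\frac{m(2N-m-1)}{N(N-1)},\\
\eta_{\rm boson}=\frac1{N-1}\quad\text{for } m=1 .
\end{gathered}
\label{eq:eta}
\end{equation}

Let $\hat a_{j,s}$ annihilate a particle of input $j$ and internal state $s$. Write the input state as $\Psi+\Delta\Phi+O(\Delta^2)$, and let $\hat E$ project on one pattern of counts. If $\hat E\Psi\ne0$, the pattern contributes nothing to $F$. Indeed $\bra\Psi\hat E\ket\Phi=0$, because $\Phi$ has one particle outside $\ket0$. If $\hat E\Psi=0$, its term in Eq.~(\ref{eq:FI}) tends to $4\|\hat E\Phi\|^2$. Let $\hat Z$ project on all patterns of this second, forbidden kind, and put $\Phi_j=\hat a_{j,1}^\dag\hat a_{j,0}\Psi$. Then
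\begin{equation}
F=4\sum_{i,j}Q_{ij}\langle v_i|v_j\rangle,\qquad Q_{ij}=\bra{\Phi_i}\hat Z\ket{\Phi_j}.
\end{equation}
We have $0\le Q\le1$. Moreover $Q$ annihilates $(1,\dots,1)$, since $\sum_j\hat a_{j,1}^\dag\hat a_{j,0}$, summed over all modes, commutes with the counts. Hence $F\le4V$.

If only $v_j$ is nonzero, then $F/4V=NQ_{jj}/(N-1)$, whose mean over $j$ is $\Tr Q/(N-1)$. Conversely, a random permutation of the inputs makes $F/4V$ equal to $\Tr Q/(N-1)$ for all $\{v_j\}$. Therefore
\begin{equation}
\eta=\sup_U\Tr Q/(N-1).
\end{equation}

To bound $Q_{jj}$, let $\Pi_1,\dots,\Pi_m$ be the one-particle projectors on the counted modes, and let $\Pi_0$ project on the rest. Put $w_j=\sum_{k\le m}|U_{kj}|^2$ and $X=\sum_{k=0}^m\Pi_k\ket j\bra j\Pi_k$. The operator $\hat X=\sum_{i,l}X_{il}\hat a_{i,1}^\dag\hat a_{l,0}$ commutes with the counts, so $\hat Z\hat X\Psi=0$. The vectors $\hat a_{i,1}^\dag\hat a_{l,0}\Psi$ with $l\le N$ are orthonormal for both species. Thus $\bra{\Phi_j}\hat X\ket\Psi=X_{jj}$ and $\|\hat X\Psi\|^2\le\Tr X^2=X_{jj}$. The Cauchy-Schwarz inequality gives
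\begin{equation}
1-Q_{jj}\ge X_{jj}=(1-w_j)^2+\sum_{k\le m}|U_{kj}|^4\ge1-2w_j+\frac{m+1}{m}w_j^2 .
\end{equation}
The resulting bound on $Q_{jj}$ is concave in $w_j$ and increasing up to $m/(m+1)$. Since $\sum_jw_j\le m$, we obtain for both species
\begin{equation}
\Tr Q\le m(2N-m-1)/N .
\label{eq:trQ}
\end{equation}

Firstly, consider bosons. Send $m+1$ of them through a Fourier multiport and count outputs $1,\dots,m$. This measures $\exp[2\pi i\sum_kkn_k/(m+1)]$, the eigenvalue of the cyclic shift of those inputs~\cite{Tichy}. The eigenvalue is $1$ on $\Psi$. Each of the $m+1$ vectors $\Phi_j$ involved has weight $1/(m+1)$ on that eigenvalue, so $\Tr Q\ge m$.

For the converse at $m=1$, we need the counting statistics of a balanced output. If the counted mode $\hat b$ has $|U_{1j}|^2=1/N$ for all $j\le N$, its count $n$ obeys
\begin{equation}
\E\binom nk=\frac{(N)_k}{N^k}D_k .
\label{eq:moments}
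\end{equation}
To see this, expand $\binom{\hat n}{k}=\frac1{k!}\sum\hat b_{s_1}^\dag\cdots\hat b_{s_k}^\dag\hat b_{s_k}\cdots\hat b_{s_1}$ in input modes. Only terms that empty and refill the same set $S$ survive, and they sum to $k!N^{-k}\Tr\rho\hat P_S$.

Now let the counted mode be any unit vector $u$. Input phases let us take $u_j\ge0$. Suppose $u_j>0$ for exactly $q$ occupied inputs, say $1,\dots,q$. Counts above $q$ never occur. Represent creation operators by variables $x_j$. A count $n\le q$ is forbidden exactly when $(u\cdot\partial)^n(x_1\cdots x_q)$ vanishes on $u\cdot x=0$, that is, when it is divisible by $u\cdot x$.

This polynomial is nonzero, involves only $x_1,\dots,x_q$, and has degree at most one in each. The quotient must therefore be constant. So $n=q-1$ and $u\cdot x\propto\sum_{j\le q}x_j/u_j$, which forces $u_j^2=1/q$. Apply Eq.~(\ref{eq:moments}) to these $q$ particles. If $q\ge2$ and one of them is in $\ket1$, then $D_q=1/q$ and $D_{q-1}=2/q$. Hence
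\begin{equation}
\Tr Q=q\,P(n=q-1)=q\,\frac{q!}{q^{q-1}}(D_{q-1}-D_q)=\frac{q!}{q^{q-1}}\le1 .
\end{equation}
For $q\le1$ we have $Q=0$. This proves the bosonic part of Eq.~(\ref{eq:eta}).

Secondly, consider fermions in an $N$-mode Fourier multiport. Ideal fermions leave one per output~\cite{LB}. In $\Phi_j$, the flipped particle and the hole it leaves behind exit independently and uniformly. The pattern is allowed only if both avoid the counters or both reach the same counter. Thus $1-Q_{jj}=(1-m/N)^2+m/N^2$, which saturates Eq.~(\ref{eq:trQ}) and completes the proof.

The local FI therefore reaches the global value $4V$ exactly when $m\ge N-1$. With one counter, the two species give equal dips only at $N=2$. For every $N\ge3$ the best fermionic dip, $2/N$, is deeper than the best bosonic one, $1/(N-1)$.

\section{Certifying indistinguishability with the Hong-Ou-Mandel effect}

We now allow arbitrary $\rho$. A certification must accept when $\I=1$ and reject when $\I\le1-\epsilon$, each with error probability at most $\delta$. For $N\ge3$ and $\epsilon,\delta\le1/4$, we show that the least number of runs is, for either species,
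\begin{equation}
R_{\rm cert}=\Theta\!\left(\frac{N}{m\epsilon}\ln\frac1\delta\right).
\label{eq:cert}
\end{equation}

Let $m'=\min\{m,\lfloor(N-1)/2\rfloor\}\ge m/4$. Choose $m'$ disjoint pairs uniformly at random, send each through a 50:50 beam splitter, and count one output per pair. A pair passes if its count differs from one (bosons) or equals one (fermions). Passing projects on the symmetric internal states of the pair. We claim that the probability $p$ that some pair fails obeys
\begin{equation}
\frac{m'}{N-1}(1-\I)\le p\le1-\I .
\label{eq:gap}
\end{equation}
The case $m'=1$ is the known two-particle bound~\cite{Englbrecht,ShchMarginal}.

The averaged pass operator is central in the group algebra of $S_N$. It thus acts as a scalar $\omega_\lambda\in[0,1]$ in each irreducible representation $\lambda$, with $\omega_{(N)}=1$. Take any set $A\subseteq\{1,\dots,N-1\}$ of $m'$ nonconsecutive integers. Then $\omega_\lambda$ is the relative dimension of the subspace fixed by the transpositions $(i,i+1)$, $i\in A$. By Young's rule, this is the fraction of standard tableaux of shape $\lambda$ with no descent in $A$~\cite[Secs.~7.18, 7.19]{Stanley}. Here $i$ is a descent if $i+1$ lies in a lower row than $i$.

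Let $A$ be a random cyclic shift of $\{1,3,\dots,2m'-1\}$ modulo $N-1$. Its elements are nonconsecutive because $2m'\le N-1$, and it covers each position with probability $m'/(N-1)$. Every tableau of shape $\lambda\ne(N)$ has a descent. Hence $\omega_\lambda\le1-m'/(N-1)$, which proves Eq.~(\ref{eq:gap}). Rejecting at the first failure gives the upper bound in Eq.~(\ref{eq:cert}).

For the converse, suppose that the outcome distributions of two states are within total variation distance $\theta$ for every $U$. Coupling the two experiments run by run makes $R$ records coincide with probability at least $(1-\theta)^R$, even if the settings are adaptive. The two error probabilities of any test then satisfy
\begin{equation}
\delta_1+\delta_2\ge(1-\theta)^R .
\label{eq:coupling}
\end{equation}
Let $\rho_r$ be the state in which a uniformly random set of $r$ particles is in $\ket1$ and the others are in $\ket0$. It has $\I=1/\binom Nr$. Compare $\rho_0$ with $(1-2\epsilon)\rho_0+2\epsilon\rho_1$, for which $\I\le1-\epsilon$. Equations~(\ref{eq:newton}) and (\ref{eq:Wk}) of Appendix~B give $\theta\le2\epsilon\min\{1,64m/N\}\le1/2$. Using $1-\theta\ge e^{-2\theta}$, we find $R\ge N\ln(1/2\delta)/(256m\epsilon)$, as required.

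At $m'=\lfloor(N-1)/2\rfloor$, one layer of beam splitters on random pairs thus attains the optimal order of Ref.~\cite{Robbio} for entangled states, with no Fourier multiport.

\section{Measure of many-particle indistinguishability and particle species}

Estimating $\I$ over its whole range is much harder than certifying it. Let $R$ be the least number of runs that gives $\I$ to within $\epsilon$, with probability at least $2/3$, for every $\rho$. Put $\ell=\ln(1/\epsilon)$ and assume $4\le\ell\le N$. Our main result is that, for bosons and all $1\le m\le N$,
\begin{equation}
\ln R=\Theta\!\left(\min\left\{\sqrt{N\ell},\ \frac{N\ell}{m}\right\}\right),
\label{eq:mainB}
\end{equation}
whereas for fermions
\begin{equation}
\begin{cases}
R=\infty&\text{when } m\le\sqrt{N\ell}/50,\\[2pt]
\ln R=\Theta(N\ell/m)&\text{when } m\ge10^3\sqrt{N\ell}.
\end{cases}
\label{eq:mainF}
\end{equation}
The lower bounds are proved in Appendix~C. They hold already for separable states with two internal levels, and even if the counters resolve those levels.

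The upper bounds rest on the following fact, proved in Appendix~A. For every integer $K$ with $63\sqrt{N\ell}\le K\le N/10$, there are explicit real numbers $\alpha_0,\dots,\alpha_K$ such that, for all $\rho$,
\begin{equation}
\Big|\I-\sum_{k=0}^K\alpha_kD_k\Big|\le\frac\epsilon2,\qquad
\|\alpha\|_1\equiv\sum_k|\alpha_k|\le e^{53N\ell/K}.
\label{eq:extrap}
\end{equation}
It then suffices to find a single-run variable $Y$ with mean $\sum_k\alpha_kD_k$. By Chebyshev's inequality, averaging it over $\lceil12\,\E Y^2/\epsilon^2\rceil$ runs solves the task.

Firstly, consider bosons with one counter on a fixed balanced multiport. By Eq.~(\ref{eq:moments}), we can take
\begin{equation}
Y=\sum_{k=0}^K\alpha_k\frac{N^k}{(N)_k}\binom nk .
\end{equation}
Since $N^k/(N)_k\le(10/9)^k$ and $\binom nk\le3^k(4/3)^n$, we have $|Y|\le\|\alpha\|_1(10/3)^K(4/3)^n$. Equation~(\ref{eq:moments}) also gives $\E\binom nk\le1$, so $\E(16/9)^n=\sum_k(7/9)^k\,\E\binom nk\le9/2$. Therefore
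\begin{equation}
\E Y^2\le\tfrac92\,e^{106N\ell/K}(10/3)^{2K}.
\end{equation}
If $\ell\le10^{-6}N$, the choice $K=\lceil63\sqrt{N\ell}\rceil$ is admissible and gives $\ln R=O(\sqrt{N\ell})$. Otherwise, full bunching already gives $\ln R=O(N)=O(\sqrt{N\ell})$.

Secondly, consider either species with $m\ge10^3\sqrt{N\ell}$. The choice $K=\min\{m,\lfloor N/10\rfloor\}\ge m/11$ is admissible. Draw $k$ with probability $|\alpha_k|/\|\alpha\|_1$, then a random set of $k$ inputs, then a random permutation $\pi$ of that set. We measure $\pi$ as in Ref.~\cite{Robbio}: a Fourier multiport on each cycle diagonalizes the mode permutation, and the counts in the $k\le m$ outputs give its eigenvalue $\zeta$.

On our inputs, the mode permutation acts as an internal permutation, multiplied by $\mathrm{sgn}\,\pi$ for fermions. Hence $Y=\|\alpha\|_1\,\mathrm{sgn}(\alpha_k)\,\mathrm{Re}\,\zeta$, multiplied by $\mathrm{sgn}\,\pi$ for fermions, has the required mean. As $|Y|\le\|\alpha\|_1$, we get $\ln R=O(N\ell/m)$. The two schemes together give the upper bounds in Eqs.~(\ref{eq:mainB}) and (\ref{eq:mainF}).

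We turn to the species. Let $\sigma=+1$ for bosons and $\sigma=-1$ for fermions, and let $\mathcal A$ be the weight of $\rho$ on the antisymmetric subspace. We define
\begin{equation}
\Gamma\equiv\sigma(\I-\mathcal A).
\end{equation}
For two independent particles this is $\sigma|\langle\varphi_1|\varphi_2\rangle|^2$, the quantity of Ref.~\cite{LBK}. Entanglement lets either species imitate the other~\cite{Matthews}, so here we take $\rho$ separable. With $\bar S=2D_2-1$, we then have
\begin{equation}
0\le\I-\mathcal A\le\bar S,\qquad0\le\mathcal A\le1/N!\,.
\label{eq:sep}
\end{equation}

By linearity it is enough to check a pure product state with Gram matrix $G$. There $\I=\per G/N!$ and $\mathcal A=\det G/N!$. The inequalities $\per G\ge\det G$ (Schur) and $0\le\det G\le1$ (Hadamard) give all but one of the bounds. For the last, note that $\I-\mathcal A$ is the mean of $\prod_iG_{i\pi(i)}$ over odd permutations. If $\pi$ moves $q\ge2$ points, the arithmetic-geometric mean inequality bounds the modulus of this product by $q^{-1}\sum_{i\ \rm moved}|G_{i\pi(i)}|^2$. The mean of that bound over a conjugacy class is $\bar S$.

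One counter behind a beam splitter, fed by a random pair, has $\E(-1)^n=\sigma\bar S$. We can thus estimate $\sigma\bar S$ to within $\epsilon/2$ in $O(\epsilon^{-2})$ runs. If the estimate has modulus at most $\epsilon/2$, then $|\Gamma|\le\epsilon$ by Eq.~(\ref{eq:sep}), and we report zero. Otherwise its sign is the species, and we estimate $\I$ to within $\epsilon/2$ as above. For $N\ge7$ we have $1/N!\le\epsilon/2$, so this yields $\Gamma$ to within $\epsilon$. Conversely, the states of Appendix~C have $\mathcal A=0$. For separable states and $N\ge7$, Eqs.~(\ref{eq:mainB}) and (\ref{eq:mainF}) therefore also give the cost of estimating $\Gamma$, with the species not known in advance.

\section{Summary and Discussion}

We have extended the single-output method of Ref.~\cite{LBK} to $N$ particles and $m$ counters, with limits that hold for all interferometers. The local FI at the dip is a fraction $\Theta(m/N)$ of the global one, and the cost of certification grows by the inverse factor. The cost of estimation grows exponentially in $N/m$, so at fixed accuracy it is polynomial in $N$ exactly when $m=\Omega(N/\log N)$. For bosons the exponent saturates at order $\sqrt N$, which one counter attains. For fermions the Pauli principle limits the number of particles that reach a counter, and estimation becomes impossible below order $\sqrt N$ counters.

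Some questions remain. For $1<m<N-1$, Eq.~(\ref{eq:eta}) fixes the bosonic ratio only to within a factor of two. The fermionic threshold is located only up to a constant factor. Our constants in Section~4 are large, so that section establishes scaling laws and does not give practical run counts for small $N$. Finally, the protocols assume lossless devices. The lower bounds persist under linear loss, which only adds uncounted outputs.

\appendix
\section*{Appendix A: Recovering $\I$ from few-particle data}

We prove Eq.~(\ref{eq:extrap}). The operator $\binom Nk^{-1}\sum_S\hat P_S$ is central, so $D_k=\sum_\lambda p_\lambda D_k(\lambda)$. Here $p_\lambda$ is the weight of $\rho$ on the representation $\lambda$, with $p_{(N)}=\I$. The eigenvalue $D_k(\lambda)\in[0,1]$ is the fraction of standard tableaux of shape $\lambda$ with $1,\dots,k$ in the first row. Theorems~8.1 and 11.1 of Okounkov and Olshanski~\cite{OO}, applied to a one-row diagram, state that
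\begin{equation}
(N)_kD_k(\lambda)=\sum_{i_1\ge\dots\ge i_k\ge1}\ \prod_{t=1}^k(\lambda_{i_t}-t+1).
\label{eq:OO}
\end{equation}
In each product the first factor is nonnegative, and successive factors drop by at most one. Each product therefore lies between $0$ and $\prod_t\lambda_{i_t}$, and it vanishes if $k>\lambda_1$.

Write $\lambda=(N-r,\mu)$, where $\mu$ is a partition of $r$. We claim that there are numbers $\gamma_\lambda\in[0,2]$, with $\gamma_{(N)}=1$, such that
\begin{equation}
\Big|D_k(\lambda)-\gamma_\lambda\frac{(N-r)_k}{(N)_k}\Big|\le15\,(8/9)^k\qquad(k\le N/10).
\label{eq:reduce}
\end{equation}
Suppose first that $r\le N/3$. Sort the terms of Eq.~(\ref{eq:OO}) by the number $j$ of indices above one. This gives
\begin{equation}
D_k(\lambda)=\frac{(N-r)_k}{(N)_k}\sum_{j=0}^{\min\{k,r\}}\frac{(r)_j}{(N-r)_j}D_j(\mu).
\end{equation}
The $j$th summand lies in $[0,2^{-j}]$. Taking $\gamma_\lambda$ to be the full sum up to $j=r$ leaves an error of at most $2^{-k}$.

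If $r>N/3$, take $\gamma_\lambda=0$ and put $x_i=\lambda_i/N<2/3$. Equation~(\ref{eq:OO}) bounds $(N)_kD_k(\lambda)/N^k$ by the coefficient of $y^k$ in $\prod_i(1-yx_i)^{-1}$. Evaluating at $y=5/4$,
\begin{equation}
D_k(\lambda)\le(10/9)^k(4/5)^k\prod_i\big(1-\tfrac54x_i\big)^{-1}\le6^{3/2}(8/9)^k .
\end{equation}
The last step uses the convexity bound $-\ln(1-\frac54x)\le\frac32x\ln6$ on $[0,\frac23]$. Since $6^{3/2}<15$, Eq.~(\ref{eq:reduce}) follows.

Now define the polynomial $f(z)=\sum_\lambda p_\lambda\gamma_\lambda z^{N-\lambda_1}$. It has $f(0)=\I$ and $|f|\le2$ on the unit disk. Put $\tau=K/(8N)$, and for $t\in[\tau,2\tau]$ let
\begin{equation}
d(t)=\sum_{k=0}^K\binom Nkt^k(1-t)^{N-k}D_k .
\end{equation}
For $k$ binomial with parameters $N$ and $t$, we have
\begin{itemize}
\item $\E[(N-r)_k/(N)_k]=(1-t)^r$;
\item $\E(8/9)^k\le e^{-Nt/9}\le e^{-K/72}$;
\item $P(k>K)\le2^{-K}\E2^k\le2^{-K}e^{K/4}\le e^{-K/72}$.
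\end{itemize}
With Eq.~(\ref{eq:reduce}), these give
\begin{equation}
|d(t)-f(1-t)|\le17e^{-K/72}.
\label{eq:dt}
\end{equation}

It remains to extrapolate $f$ to the origin. Let $L=\lceil\tau^{-1}\ln(8/\epsilon)\rceil\le17N\ell/K$. For $j=0,\dots,L$, take $t_j=\tau(1+j/L)$ and $z_j=1-t_j$. The Blaschke product $\mathcal B(z)=\prod_j(z-z_j)/(1-z_jz)$ has modulus one on the unit circle. By the residue theorem,
\begin{equation}
\frac1{2\pi i}\oint_{|z|=1}\frac{\mathcal B(0)f(z)}{z\,\mathcal B(z)}\,dz=f(0)-\sum_j\xi_jf(z_j),\qquad
\xi_j=-\frac{\mathcal B(0)}{z_j\mathcal B'(z_j)} .
\end{equation}
The left side has modulus at most $2|\mathcal B(0)|\le2e^{-\tau L}\le\epsilon/4$. Since $1-z_iz_j\le4\tau$ and $|z_i-z_j|=\tau|i-j|/L$,
\begin{equation}
\sum_j|\xi_j|\le\sum_j\frac{(4L)^L}{j!\,(L-j)!}=\frac{(8L)^L}{L!}\le(8e)^L\le e^{53N\ell/K}.
\end{equation}
Set $\alpha_k=\binom Nk\sum_j\xi_jt_j^k(1-t_j)^{N-k}$. Then $\sum_k\alpha_kD_k=\sum_j\xi_jd(t_j)$ and $\|\alpha\|_1\le\sum_j|\xi_j|$. By Eq.~(\ref{eq:dt}), the total error is at most $\epsilon/4+17\exp(53N\ell/K-K/72)$. Our range of $K$ gives $K/72\ge55N\ell/K$ and $N\ell/K\ge10\ell$, so the second term is below $\epsilon/4$. This proves Eq.~(\ref{eq:extrap}).

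\section*{Appendix B: Response of $m$ outputs to flipped particles}

Fix $U$ and an event on the $m$ counted outputs, which may resolve the levels $\ket0$ and $\ket1$. The event is described by a number-conserving operator $0\le\hat E\le1$ on those outputs. Let $\phi(B)$ be its probability when the particles in $B$ are in $\ket1$ and the others are in $\ket0$. Define $\chi(S)=\sum_{B\subseteq S}(-1)^{|S|-|B|}\phi(B)$. M\"obius inversion shows that the probability of the event in $\rho_r$ is
\begin{equation}
\phi_r=\sum_k\frac{\binom rk}{\binom Nk}\sum_{|S|=k}\chi(S).
\label{eq:newton}
\end{equation}
We prove that, for both species,
\begin{equation}
W_k\equiv\sum_{|S|=k}|\chi(S)|\le64^k\binom{m+k-1}{k},
\label{eq:Wk}
\end{equation}
and that $W_k=0$ for fermions when $k>2m$.

Let $\hat\beta_{j,s}^\dag=\sum_{i\le m}U_{ij}\hat b_{i,s}^\dag$ be the part of $\hat a_{j,s}^\dag$ that reaches the counters. Its Gram matrix $H_{jl}=\sum_{i\le m}U_{ij}^*U_{il}$, taken over all inputs, is a projector of rank $m$. If $\hat a_{j,s}\psi=0$, then
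\begin{equation}
\bra\psi\hat a_{j,s}\hat E\hat a_{j,s}^\dag\ket\psi=\bra\psi(1+\mathcal L_{j,s})\hat E\ket\psi,\qquad
\mathcal L_{j,s}\hat E=\big[\hat\beta_{j,s},[\hat E,\hat\beta_{j,s}^\dag]\big]_\mp .
\end{equation}
The outer bracket is a commutator for bosons and an anticommutator for fermions. To obtain this, move $\hat a_{j,s}^\dag$ to the left of $\hat E$, and note that the uncounted modes drop out of both brackets. The operator $\mathcal L_{j,s}\hat E$ is again number conserving and acts on the counted outputs. We may therefore remove the particles of $S$ one at a time:
\begin{equation}
\chi(S)=\bra\psi\Big[\prod_{j\in S}(\mathcal L_{j,1}-\mathcal L_{j,0})\Big]\hat E\ket\psi .
\label{eq:chi}
\end{equation}
Here $\psi$ holds the particles outside $S$, all in $\ket0$.

Firstly, consider bosons. For a homogeneous polynomial $p$ in creation operators, write $\|p\|=\|p\ket{\rm vac}\|$. If $p$ and $q$ have degrees $d$ and $d'$, the Bombieri inequalities~\cite{BBEM} read
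\begin{equation}
\|p\|\,\|q\|\le\|pq\|\le\binom{d+d'}{d}^{1/2}\|p\|\,\|q\| .
\label{eq:bombieri}
\end{equation}
Distinct monomials send $\psi$ to orthogonal vectors. As $\psi$ has at most one particle per mode and $(n+1)!\le2^nn!$, we get $\|p\psi\|\le2^{d/2}\|p\|$. In the Bargmann representation, $q^\dag$ is multiplication by $\bar q$ followed by an orthogonal projection. Hence
\begin{equation}
\|q^\dag p\psi\|\le\|qp\psi\|\le2^{d+d'}\|p\|\,\|q\| .
\end{equation}
For the opposite order we use two identities, with $\kappa$ a multi-index. Wick's formula is $pq^\dag=\sum_\kappa(-1)^{|\kappa|}(\partial^\kappa q)^\dag(\partial^\kappa p)/\kappa!$. Checking on monomials gives $\sum_\kappa\|\partial^\kappa p\|^2/\kappa!=2^d\|p\|^2$. With the Cauchy-Schwarz inequality, they show that
\begin{equation}
\|q^\dag p\psi\|,\ \|pq^\dag\psi\|\le8^{(d+d')/2}\|p\|\,\|q\| .
\label{eq:words}
\end{equation}

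Expand Eq.~(\ref{eq:chi}) over the $2^k$ choices of levels $s_j$, and write $\hat\beta_T=\prod_{j\in T}\hat\beta_{j,s_j}$. Commutators with the $\hat\beta$ and $\hat\beta^\dag$ commute with one another. Each choice therefore gives $4^k$ terms
\begin{equation}
\pm\bra\psi\hat\beta_T\hat\beta_{T'}^\dag\,\hat E\,\hat\beta_{S\setminus T'}^\dag\hat\beta_{S\setminus T}\ket\psi,\qquad T,T'\subseteq S .
\end{equation}
By Eqs.~(\ref{eq:words}) and (\ref{eq:bombieri}), the modulus of each is at most
\begin{equation}
8^k\|\hat\beta_T^\dag\|\,\|\hat\beta_{S\setminus T}^\dag\|\,\|\hat\beta_{T'}^\dag\|\,\|\hat\beta_{S\setminus T'}^\dag\|\le8^k\|\hat\beta_S^\dag\|^2\le8^k\,\per H_S ,
\end{equation}
where $H_S$ is the principal submatrix on $S$. In the last step, $\|\hat\beta_S^\dag\|^2$ factorizes over the two levels, and Eq.~(\ref{eq:bombieri}) bounds the product by its value when all levels are equal. Thus $|\chi(S)|\le64^k\per H_S$. These permanents are distinct diagonal entries of the $k$th symmetric power of $H$, a projector of rank $\binom{m+k-1}{k}$. Equation~(\ref{eq:Wk}) follows.

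Secondly, consider fermions. Here $\|\mathcal L_{j,s}\hat E\|\le4H_{jj}\|\hat E\|$ in operator norm. Hence $|\chi(S)|\le\prod_{j\in S}8H_{jj}$ and $W_k\le(8m)^k/k!$, which implies Eq.~(\ref{eq:Wk}). Moreover, $\hat E$ acts on only $2m$ fermionic modes, so in normal order its degree in annihilation operators is at most $2m$. Each $\mathcal L_{j,s}$ lowers that degree, and so $W_k=0$ for $k>2m$.

\section*{Appendix C: States that $m$ counters cannot tell apart}

We prove the lower bounds in Eqs.~(\ref{eq:mainB}) and (\ref{eq:mainF}). If two states differ in $\I$ by more than $2\epsilon$, an estimator distinguishes them. Equation~(\ref{eq:coupling}) then gives $R\ge1/(3\theta)$. The pair $\rho_0$ and $(1-5\epsilon)\rho_0+5\epsilon\rho_1$ has $\theta\le5\epsilon$, so in all cases
\begin{equation}
\ln R\ge\ell-\ln15\ge0.3\,\ell .
\label{eq:trivial}
\end{equation}

For a harder pair we use \v Spalek's dual polynomial~\cite{Spalek}. Given an integer $h\ge2$, take the $h+2$ nodes $\{0,1,4,\dots,h^2\}\cup\{2\}$. For each node $r$, let $g_r$ be proportional to $\prod_{r'\ne r}(r-r')^{-1}$, normalized by $g_0=1$. These are divided-difference weights, so they annihilate all polynomials of degree at most $h$. Thus $g(z)=\sum_rg_rz^r$ has a zero of order at least $h+1$ at $z=1$. Direct evaluation gives, for $1\le i\le h$,
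\begin{equation}
|g_{i^2}|=\frac{4\,h!^2}{|i^2-2|\,(h-i)!\,(h+i)!}\le\frac4{|i^2-2|},\qquad
|g_2|=\prod_{i=2}^h\frac{i^2}{i^2-2}.
\end{equation}
Since $\sum_{i\ge3}(i^2-2)^{-1}\le1/2$, we find $\sum_{r\ge1}|g_r|\le8+2e<14$.

Put $\nu=\lceil\ell/100\rceil\le\ell/4$ and $g(z)^\nu=\sum_rc_rz^r$. Then $c_0=1$ and $\|c\|_1\le15^\nu$. Also $c_r=0$ for $r>\nu h^2$, and $\sum_rc_r\binom rk=0$ for $k\le\nu h$. Assume that
\begin{equation}
\nu h^2\le N/2,\qquad\nu\le N/42,
\label{eq:cond}
\end{equation}
and define the two separable states
\begin{equation}
\rho_\pm=\frac2{\|c\|_1}\sum_r\max\{\pm c_r,0\}\,\rho_r .
\end{equation}
In the expansion of $g^\nu$, a term with $j$ nonconstant factors has $j\le r\le N/2$. Hence
\begin{equation}
\sum_{r\ge1}\frac{|c_r|}{\binom Nr}\le\sum_{j\ge1}\frac{\binom\nu j14^j}{\binom Nj}\le\sum_{j\ge1}\Big(\frac{14\nu}{N}\Big)^j\le\frac12 .
\end{equation}
It follows that $\I(\rho_+)-\I(\rho_-)\ge15^{-\nu}\ge15^{-\ell/4}>2\epsilon$.

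On the other hand, all terms with $k\le\nu h$ cancel when Eq.~(\ref{eq:newton}) is summed against $c_r$. Since $\binom rk/\binom Nk\le(r/N)^k$, for every $U$ the two states are within total variation distance
\begin{equation}
\theta\le2\sum_{k>\nu h}\Big(\frac{\nu h^2}{N}\Big)^kW_k\le2\sum_{k>\nu h}\Big[\frac{174\,(\nu h^2+mh)}{N}\Big]^k .
\label{eq:theta}
\end{equation}
The second step uses $W_k\le[64e(1+m/k)]^k$, from Eq.~(\ref{eq:Wk}).

For either species, choose
\begin{equation}
h=\Big\lfloor\min\Big\{\sqrt{\frac{N}{700\nu}},\ \frac{N}{700m}\Big\}\Big\rfloor .
\end{equation}
If $h\ge2$, Eq.~(\ref{eq:cond}) holds and the bracket in Eq.~(\ref{eq:theta}) is below $1/2$. Then $\theta\le2^{1-\nu h}$ and $R\ge2^{\nu h}/6$. Together with Eq.~(\ref{eq:trivial}), which alone covers $h\le1$, this gives
\begin{equation}
\ln R=\Omega\big(\nu(h+1)\big)=\Omega\big(\min\{\sqrt{N\ell},\,N\ell/m\}\big).
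\end{equation}
This is the lower bound in Eq.~(\ref{eq:mainB}) and in the second line of Eq.~(\ref{eq:mainF}).

Finally, take fermions with $m\le\sqrt{N\ell}/50$. This forces $N\ge50$ and $\nu\le N/50$. Choose $h=\lfloor\sqrt{N/(2\nu)}\rfloor\ge5$. Equation~(\ref{eq:cond}) holds, and $\nu h\ge\frac56\sqrt{N\ell/200}\ge2m$. Every $W_k$ in Eq.~(\ref{eq:theta}) then vanishes. The states $\rho_\pm$ have identical statistics for every interferometer, and $R=\infty$.

\end{document}
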